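\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ini}{in}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\mathbb{H}}

\title{Minimal equations for symmetric powers of the plane}
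\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symplectic singularities $(\h\oplus\h^*)/\Sn$, which appear as transverse slices in special pieces of nilpotent cones, agree up to a smooth factor with the symmetric powers of the plane. Generators of their coordinate rings are classical. We determine the space of minimal relations for every $n$, as a graded representation of $\SL_2$, answering a question of Haiman. Its dimension is
$$p(n+2)+3p(n+1)+4\big(p(n)+\cdots+p(1)\big)-(2n^2+6n+5),$$
where $p$ is the partition function. The value $\binom{n+2}{4}$ conjectured by Fu, Juteau, Levy and Sommers is therefore correct exactly when $n\leq 6$. We also disprove their conjecture on the number of relations for the reflection groups $G(d,1,n)$. The proof describes the dual of the space of relations in terms of germs of plane curves, and computes it using residues of iterated integrals.
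\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Equations of symmetric powers}

Let $\h_{n-1}$ be the reflection representation of the symmetric group $\Sn$. The ring
$$R_n=\C[x_1,y_1,\ldots,x_n,y_n]^{\Sn}$$
is the coordinate ring of $S^n(\C^2)\cong\C^2\times(\h_{n-1}\oplus\h_{n-1}^*)/\Sn$. The second factor is one of the basic symplectic singularities. Fu, Juteau, Levy and Sommers \cite{FJLS} proved that for $n=3,4,5$ it is the slice to the minimal orbit in a special piece of type $G_2$, $F_4$, $E_8$ respectively. Their description of slices has since led to a proof of Lusztig's special pieces conjecture \cite{JLSY}.

Let $V=\C x\oplus\C y$. It is classical \cite{Weyl} that $R_n$ is minimally generated by the power sums $[q]=\sum_i q(x_i,y_i)$, with $q$ running over a basis of $V\oplus S^2V\oplus\cdots\oplus S^nV$. Let $P_n$ be the polynomial ring on these generators, $P_n^+$ its graded maximal ideal, and $\mathfrak a_n$ the kernel of $P_n\to R_n$. The \emph{space of minimal relations} is
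$$\Rel_n=\mathfrak a_n/P_n^+\mathfrak a_n .$$
It is a graded representation of $\SL(V)$, and is unchanged if we discard the smooth factor $\C^2$.

The relations between such multisymmetric functions have been studied since Junker \cite{Junker}. Complete but redundant systems are known for all $n$, see \cite{Vaccarino,Domokos}. Domokos and Pusk\'as \cite{DP} found a minimal system for $n=3$, in any number of sets of variables. For general $n$, the number of minimal relations has remained unknown; see \cite[Problem 2.12]{Haiman} and the discussion in \cite[\S 5.1.1]{FJLS}. Computer calculations for $n\leq 6$ suggested the following.

\begin{conj}[{\cite[\S 5.1.1]{FJLS}}]
The space $\Rel_n$ has dimension $\binom{n+2}{4}$, and its part of degree $n+j+1$ has dimension $\frac12j(j+1)(n-j)$ for $1\leq j\leq n$.
\end{conj}

\subsection{The minimal relations}

We determine $\Rel_n$ for all $n$. The conjectured relations turn out to form the first of an infinite sequence of families.

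\begin{mainthm}
For every $n\geq 1$ there is an isomorphism of graded representations of $\SL(V)$
$$\Rel_n\;\cong\;\bigoplus S^{m_0}V\otimes S^{m_1}(S^2V)\otimes S^{m_2}V\otimes\cdots\otimes S^{m_\ell}V .$$
The sum runs over all $\ell\geq 1$ and $m_0,\ldots,m_\ell\geq 0$ such that
$$\ell(\ell+2)+m_0+m_1+\sum_{i=2}^{\ell}(i+1)m_i=n+1,$$
and the corresponding summand lies in degree $n+1+\ell^2+\sum_{i=1}^{\ell}im_i$.
\end{mainthm}

The summand with $\ell=1$ and $m_1=j-1$ has degree $n+j+1$ and dimension $\frac12j(j+1)(n-j)$. Summands with $\ell\geq2$ occur exactly when $n\geq7$. So the Conjecture holds for $n\leq6$ and fails for every $n\geq7$. In particular, the slice from $A_4+A_3$ to $E_8(a_7)$ is minimally defined in $\C^{18}$ by $35$ equations, a point left open in \cite{FJLS}.

\begin{corollary}\label{count}
The minimal relations of $R_n$ have degrees between $n+2$ and $2n$. If $p(k)$ denotes the number of partitions of $k$, then
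$$\dim\Rel_n=p(n+2)+3p(n+1)+4\sum_{k=1}^np(k)-(2n^2+6n+5)\;\sim\;\frac{\sqrt2}{\pi\sqrt n}\,e^{\pi\sqrt{2n/3}}.$$
\end{corollary}

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$n$&2&3&4&5&6&7&8&9&10\\
\hline
$\dim\Rel_n$&1&5&15&35&70&127&215&345&532\\
\hline
conjectured&1&5&15&35&70&126&210&330&495\\
\hline
\end{tabular}
\end{center}

\subsection{Wreath products}

A second conjecture \cite[\S 5.1.2]{FJLS} concerns $S^n(\C^2/\mu_d)$ for $d>1$, which is the symplectic quotient attached to $G(d,1,n)$. It predicts $n(n+2)$ generators and $\frac14n^2(n+1)^2$ relations, as for the minimal singularity $a_n$. The number of generators is correct: this follows from the description of generators recalled in Lemma \ref{dual}(b), cf.\ \cite{Domokos2}, because $\C^2/\mu_d$ is a double point. The number of relations is not, for any $d$, by the following lower bound.

\begin{theorem}\label{wreath}
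Let $\Gamma\subset\GL_s(\C)$ be a finite group, with $s\geq2$. There is a constant $c>0$ such that, for all large $n$, a minimal presentation of $\C[S^n(\C^s/\Gamma)]$ has at least $\exp(cn^{1-1/s})$ relations.
\end{theorem}

We do not determine the exact number of relations for $G(d,1,n)$.

\subsection{Relations and plane curves}

Our starting point is that linear forms on $\Rel_n$ can be viewed as functions of a curve germ near $0\in\C^2$. These functions have a pole when the curve passes through $0$, and are defined modulo poles of order at most $n$. Their leading coefficients are invariant jet differentials in the sense of Demailly \cite{Demailly}. To construct such functions, we intersect the curve with two lines through $0$ and take one of Chen's iterated integrals \cite{Chen} along the arc between the two points. A degeneration to parabolas shows that these functions generate all the ones we need.

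The degeneration rests on a description of the leading terms of iterated integrals. The straightening argument used for it is modelled on the one for the descent basis of the coinvariant algebra \cite{Garsia}. Related invariants of vector fields on the line were studied by Feigin and Fuchs \cite{FF}. Our proofs use no computer calculations.

\subsection{Structure of the paper}

In \S\ref{prelim} we translate the problem into the language of curves. Theorem \ref{wreath} is proved in \S\ref{wreathsec} as a first application. In \S\ref{iterated} we find the leading terms of iterated integrals, and in \S\ref{residues} we introduce the residues and evaluate them on parabolas. The Main Theorem and Corollary \ref{count} are proved in \S\ref{final}.

\section{Preliminaries}\label{prelim}

\subsection{Relations as polar parts}

In this subsection $A=\C\oplus\m$ is any finitely generated, positively graded commutative algebra. Put $R_n=(A^{\otimes n})^{\Sn}$, and let $\Rel_n$ be the space of minimal relations in a minimal presentation of $R_n$. For $q\in A$ let $[q]\in R_n$ be the sum of the $n$ copies of $q$ in the tensor factors. This defines a homomorphism $P:=S(\m)\to R_n$, whose kernel we denote by $\mathfrak b_n$. All duals are graded duals. Put
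$$T_n=(\mathfrak b_n/P^+\mathfrak b_n)^*.$$

Let $\cF=S(A^*)$ be the polynomial ring in the coefficients of a generic element $f$ of the completion of $A$, and let $f_0$ be the constant term of $f$. For $q\in A$ let $\mu_q$ be the derivation of $\cF$ defined by $\mu_q f=qf$.

\begin{lemma}\label{dual}
(a) $T_n$ is the subspace of $Q_n:=\cF[f_0^{-1}]/f_0^{-n}\cF$ killed by $\mu_q$ for all $q\in A$.

(b) The map $q\mapsto[q]$ induces an isomorphism $\m/\m^{n+1}\cong R_n^+/(R_n^+)^2$, and $T_n^*\cong\Rel_n\oplus\m^{n+1}$.
\end{lemma}

\begin{proof}
Write $f/f_0=1+h$. Pairing with the exponential, formed in the completion of $P$, of the element $\log(1+h)$ of the completion of $\m$ identifies $P^*$ with the polynomials in the coefficients of $h$. These form the kernel of $\mu_1$ in $\cF[f_0^{-1}]$. The transpose of multiplication by a generator $q\in\m$ of $P$ is $\mu_q$. The image of our exponential in the completion of $R_n$ is $(1+h)^{\otimes n}$. Hence $R_n^*$ maps isomorphically onto the polynomials of degree at most $n$ in $h$. So $P\to R_n$ is onto, $\mathfrak b_n^*$ is the kernel of $\mu_1$ in $Q_n$, and (a) follows.

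A linear form $\lambda$ on $P^+/(P^+)^2=\m$ corresponds to $\lambda(\log(1+h))$. This has degree at most $n$ if and only if $\lambda$ kills $\m^{n+1}$, which proves the first part of (b). From each generator of $P$ in $\m^{n+1}$ we can therefore subtract a polynomial in a complementary set of generators, so as to obtain an element of $\mathfrak b_n$. These elements are part of a system of polynomial generators of $P$, whence the second part.
\end{proof}

These isomorphisms can be chosen equivariant for any reductive group of graded automorphisms of $A$. Except in \S\ref{wreathsec}, we now take $A=\C[x,y]$.

\subsection{Curve germs}

We identify $\gl(V)$ with the linear vector fields on the plane. A vector in a $\gl(V)$-module is \emph{finite} if it lies in a finite-dimensional submodule.

\begin{lemma}\label{finite}
Let $\xi,\eta$ be a basis of $V^*$, and let $Z$ be a $\gl(V)$-module all of whose vectors are finite. The finite vectors of $\C[\xi,\eta^{\pm1}]\otimes Z$ are the elements of $\C[\xi,\eta]\otimes Z$.
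\end{lemma}

\begin{proof}
Take the element of $\gl(V)$ acting on $\C[\xi,\eta]$ as $\xi\,\partial/\partial\eta$. It sends a vector with a pole of order $r>0$ along $\eta=0$ to a vector with a pole of order $r+1$.
\end{proof}

Consider the generic curve $y=g(x)=g_0+g_1x+g_2x^2+\cdots$, and put
$$\cG=\C[g_1,g_2,\ldots],\qquad H_n(\cG)=\cG[g_0^{\pm1}]/g_0^{-n}\cG[g_0].$$
An affine vector field $v=v^x\partial_x+v^y\partial_y$ moves the curve. It acts on $\cG[g_0^{\pm1}]$ by the derivation
\begin{equation}\label{action}
\delta_v\,g(x)=v^y(x,g(x))-g'(x)\,v^x(x,g(x)).
\end{equation}
If $v$ is linear then $\delta_vg_0\in g_0\cG$, so $\gl(V)$ acts on $H_n(\cG)$.

\begin{proposition}\label{curves}
$T_n$ is isomorphic to the space of finite vectors in $H_n(\cG)$.
\end{proposition}

\begin{proof}
Write $f=\sum f_{ij}x^iy^j$. The module $Q_n$ is the tensor product of $\C[f_{10},f_{01}]$ with a module all of whose vectors are finite. By Lemma \ref{finite}, $Q_n$ is the space of finite vectors in $Q_n[f_{01}^{-1}]$.

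Over any ring in which $f_0$ is nilpotent and $f_{01}$ is invertible, Weierstrass preparation gives a unique factorization $f=u\cdot(y-g(x))$, with $u=\sum u_{ij}x^iy^j$ a unit and $g_0$ nilpotent. Here $f_0=-u_{00}g_0$. Thus for every $r$ we have
$$\cF[f_{01}^{-1}]/(f_0^r)\cong\C[u_{00}^{\pm1},u_{10},u_{01},\ldots]\otimes\cG[g_0]/(g_0^r).$$
The $\mu_q$ act by $\mu_qu=qu$ and $\mu_qg=0$, so their joint kernel in $Q_n[f_{01}^{-1}]$ is $H_n(\cG)$. Finally, $v\in\gl(V)$ acts on $\cF$ by $f\mapsto-v(f)$. Differentiating $f(x,g(x))=0$ shows that this induces \eqref{action}. Now apply Lemma \ref{dual}(a).
\end{proof}

\begin{example}
One checks from \eqref{action} that $g_2g_0^{-3}\in H_2(\cG)$ and $(4g_2g_4-5g_3^2)g_0^{-8}\in H_7(\cG)$ are $\mathfrak{sl}(V)$-invariant. The first is dual to the equation of the $A_1$ singularity. The second is the numerator of the affine curvature. It is dual to a relation of degree $12$ for $n=7$, which is where the Conjecture first fails.
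\end{example}

\subsection{Parametrized curves}

Let $c_i=(a_i,b_i)$, $i\geq0$, be pairs of variables, and let $\cB=\C[a_0^{\pm1},b_0,a_1,b_1,\ldots]$. Consider the curve
$$\gamma(t)=(x(t),y(t))=(0,g_0)+\sum_{i\geq0}c_i\frac{t^{i+1}}{i+1}.$$
Eliminating $t$ embeds $\cG$ in $\cB$, with $g_1=b_0/a_0$. We say that $c_i$ has \emph{degree} $1$, \emph{weight} $i+1$ and \emph{level} $i$, and we give $g_0$ degree $1$ and weight $0$. Write $\cB^{(w)}$ for the part of weight $w$. For $i\geq1$, the element $g_i$ lies in $\cB^{(0)}$ and has degree $1-i$ and level $i-1$.

Let $\partial$ be the derivation of $\cB$ with $\partial c_i=(i+1)c_{i+1}$, and put $D=a_0^{-1}\partial$. The action \eqref{action} extends to $\cB[g_0^{\pm1}]$ by
\begin{equation}\label{action2}
\delta_v\gamma(t)=v(\gamma(t))-\epsilon_v\gamma'(t),\qquad\epsilon_v=v^x(0,g_0)/a_0 .
\end{equation}
In words, we move the curve by $v$ and then translate the parameter to restore $x(0)=0$. The constant vector fields $\partial_x,\partial_y$ give commuting operators
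$$\xi=-(g_1\eta+D),\qquad\eta=\partial/\partial g_0,$$
which span a copy of $V^*$.

Setting $c_i=0$ for $i\geq2$ gives the same structures for \emph{parabolas}, over the ring $\bar\cB=\C[a_0^{\pm1},b_0,a_1,b_1]$. There $\partial$ becomes the derivation $\bar\partial$ with $\bar\partial c_0=c_1$ and $\bar\partial c_i=0$ for $i\geq1$. We also regard $\bar\cB$ as a subring of $\cB$, and $\bar\partial$ and $\bar D=a_0^{-1}\bar\partial$ as derivations of $\cB$.

\subsection{The fibre}

Let $\cM$ be one of $\cG$, $\cB^{(0)}$, $\bar\cB^{(-w)}$; in the last case $D$ means $\bar D$. Each level of $\cM$ is a free $\C[g_1]$-module of finite rank, and $D$ raises the level by one. For $n\geq0$ we have
$$H_n(\cM):=\cM[g_0^{\pm1}]/g_0^{-n}\cM[g_0]=\bigoplus_{j\geq0}H_{n,j}(\cM),$$
where $H_{n,j}(\cM)$ is spanned by the elements $\varphi\,g_0^{-(n+1+j-k)}$ with $\varphi$ of level $k\leq j$. This is the decomposition by degree. In Proposition \ref{curves}, $H_{n,j}(\cG)$ corresponds to the part of $T_n^*$ of degree $n+1+j$.

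Let $\cM_{\leq j}$ be the quotient of $\cM$ by the levels greater than $j$. We identify it with $H_{n,j}(\cM)$ by sending $\varphi$ of level $k$ to $\varphi\,\eta^{n+j-k}(g_0^{-1})$. The maps $\eta,\xi:H_{n,j}(\cM)\to H_{n+1,j}(\cM)$ then become the identity and $-(g_1+D)$. Define the \emph{fibre}
$$K_j(\cM)=\cM_{\leq j}/(g_1+D)\cM_{\leq j}.$$
Filtering by level gives the following, for $D$ or for any other operator that raises the level.

\begin{lemma}\label{level}
The operator $g_1+D$ is injective on $\cM_{\leq j}$. Elements which are homogeneous for the level and form a basis of $\cM_{\leq j}$ over $\C[g_1]$ also form a basis over $\C[g_1+D]$, and hence give a basis of $K_j(\cM)$.\qed
\end{lemma}

Let $\HH_j$ be the localization at $\eta$ of the $\C[\xi,\eta]$-module $\bigoplus_{n\geq0}H_{n,j}(\cG)$. It is a $\gl(V)$-module graded by $n\in\mathbb Z$, and its $n$th component is still $H_{n,j}(\cG)$ for $n\geq0$. By Lemma \ref{level} it is free over $\C[\xi,\eta^{\pm1}]$, and $\HH_j/(\xi,\eta-1)\HH_j=K_j(\cG)$ has dimension $p(0)+\cdots+p(j)$.

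\begin{lemma}\label{criterion}
Let $Z\subset\HH_j$ be a graded $\gl(V)$-submodule which maps isomorphically onto $K_j(\cG)$. Then the space of finite vectors in $\HH_j$ is $\C[\xi,\eta]\otimes Z$.
\end{lemma}

\begin{proof}
The eigenvalues of $x\partial_x$ grade the finitely generated free $\C[\xi/\eta]$-module $\cG_{\leq j}$, with $\xi/\eta$ in degree $-1$. The graded Nakayama lemma gives $\HH_j=\C[\xi,\eta^{\pm1}]\otimes Z$. Now apply Lemma \ref{finite}.
\end{proof}

\section{Wreath products}\label{wreathsec}

Polar parts of order exactly $n+1$ are already enough to give many relations.

\begin{proof}[Proof of Theorem \ref{wreath}]
Let $A=\C[X_1,\ldots,X_s]^\Gamma$. Suppose that $F$ is a homogeneous polynomial of degree $n+1$ in the coefficients of $f$, where we set $f_0=0$. Suppose also that $F$ is unchanged when $f$ is multiplied by a series with constant term $1$. Then $F/f_0^{n+1}\in T_n$ by Lemma \ref{dual}(a), and this assignment is injective.

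Let $f^\circ\in\m$ be a non-zero homogeneous element of least degree $d$. Choose coordinates so that $X_s^d$ has coefficient $1$ in $f^\circ$, and let $\lambda$ be its coefficient in $f$. Let $W$ be the Weierstrass polynomial of $f$ with respect to $X_s$. Its coefficients are unchanged when $f$ is multiplied by a unit. Grade monomials by letting $X_s$ count once and the other variables twice. Then $X_s^d$ is the unique lowest monomial of $f$. Solving $f/\lambda=uW$ in increasing order for this grading, we see that the coefficient in $W$ of a monomial of ordinary degree at most $e$ is a polynomial of degree at most $2e$ in the coefficients of $f/\lambda$. It involves only the terms of $f$ of degree at most $2e$.

The differential of $f\mapsto W$ at $f^\circ$ sends $h\in\m$ to its remainder on division by $f^\circ$. Its kernel is $f^\circ A$. For large $e$ we therefore find among the above coefficients
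$$M=\dim(\m/f^\circ A)_{\leq e}\geq c_1e^{s-1}$$
algebraically independent ones, where $c_1>0$ depends only on $\Gamma$. Take the monomials of degree at most $N=\lfloor n/(2e)\rfloor$ in these, and multiply them by $\lambda^{n+1}$. This gives $\binom{M+N}{N}\geq2^{\min(M,N)}$ linearly independent polynomials $F$. For $e=\lceil n^{1/s}\rceil$, their number is at least $\exp(c_2n^{1-1/s})$ with $c_2>0$.

The resulting elements of $T_n$ are supported in degrees at most $2e(n+1)$. The dimension of $\m$ in these degrees is bounded by a polynomial in $n$, so the theorem follows from Lemma \ref{dual}(b).
\end{proof}

\section{Iterated integrals}\label{iterated}

\subsection{Lowest terms}

Regard $\theta\in V^{\otimes d}$ as a $d$-linear form on the plane. The corresponding \emph{iterated integral} of length $d$ is
$$I_\theta(t_1,t_2)=\int_{t_1<s_1<\cdots<s_d<t_2}\theta(\gamma'(s_1),\ldots,\gamma'(s_d))\,ds_1\cdots ds_d\;\in\;\C[c_0,c_1,\ldots][[t_1,t_2]].$$
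It is invariant under changes of parameter. The series $I_\theta(t_2,t_1)$ is again an iterated integral of length $d$. Moreover, $I_\theta$ is \emph{covariant}, by which we mean that
$$\partial I_\theta=(\partial_{t_1}+\partial_{t_2})I_\theta .$$

Fix real numbers $0=\omega_0=\omega_1<\omega_2<\cdots$ with strictly increasing differences, such that $\omega_2,\omega_3,\ldots$ are linearly independent over $\mathbb Q$. Give $c_i$ \emph{height} $\omega_i$, and all other variables height $0$. Write $\ini(F)$ for the sum of the terms of least height in $F$. Note that $\bar\partial$ preserves height, while $\partial-\bar\partial$ raises it.

The \emph{shape} of a monomial is the list of its degrees in $c_0,c_1,\ldots$. We order the shapes of total degree $d$ by height, breaking ties by weight. This is a well-ordering. The \emph{lowest term} of a non-zero $I_\theta$ is the component of least shape in the formal sum $I_\theta(0,1)$. Put
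$$\Delta_\ell=\prod_{r=1}^{\ell}(a_{r-1}b_r-a_rb_{r-1}).$$

\begin{lemma}\label{lowest}
The lowest terms of iterated integrals of length $d$ are exactly the non-zero polynomials of degree $d$ which have a single shape and lie in $\Delta_\ell\,\C[c_0,\ldots,c_\ell]$ for some $\ell\geq0$.
\end{lemma}

\begin{proof}
The hyperplanes $s_a=s_b$ cut the cube $[0,1]^d$ into $d!$ simplices $C_\sigma$. For $h\in\C[s_1,\ldots,s_d]$ put
$$\Lambda(h)=\sum_{\sigma\in\mathfrak S_d}\Big(\int_{C_\sigma}h\Big)\,\theta^\sigma\in V^{\otimes d},$$
where $\theta^\sigma$ reads its arguments in the order of the coordinates on $C_\sigma$. For $\kappa\in\mathbb N^d$, define the shape of $\kappa$ to be that of $a_{\kappa_1}\cdots a_{\kappa_d}$. The component of $I_\theta(0,1)$ of this shape is a positive multiple of $\Lambda(s^\kappa)(c_{\kappa_1},\ldots,c_{\kappa_d})$. The form $\Lambda(s^\kappa)$ is symmetric in the arguments having equal $\kappa_a$, so it vanishes if and only if this component does. The integrals over the $C_\sigma$ are linearly independent functionals on polynomials. Hence $\theta\mapsto I_\theta(0,1)$ is injective, and the lowest terms span a space of dimension $2^d$.

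Let $e_{i-1}(\hat s_a)$ be the elementary symmetric polynomial in the variables other than $s_a$. The vector field
$$X_i=\sum_as_a(1-s_a)\,e_{i-1}(\hat s_a)\,\partial/\partial s_a$$
is tangent to every facet of every $C_\sigma$. So $\Lambda(\operatorname{div}(s^\nu X_i))=0$ for all $\nu\in\mathbb N^d$. Writing $1_J$ for the indicator vector of $J\subset\{1,\ldots,d\}$, this says
\begin{equation}\label{straighten}
\sum_{|J|=i}\Big(\sum_{a\in J}(\nu_a+2)\Big)\Lambda(s^{\nu+1_J})=\sum_{|J|=i-1}\Big(\sum_{a\notin J}(\nu_a+1)\Big)\Lambda(s^{\nu+1_J}).
\end{equation}

Let $\Phi$ be the lowest term of $I_\theta$, let $\kappa$ have the shape of $\Phi$, and let $\ell=\max_a\kappa_a$. Fix $r$ with $1\leq r\leq\ell$. Put $J_0=\{a:\kappa_a\geq r\}$, and apply \eqref{straighten} with $i=|J_0|$ and $\nu=\kappa-1_{J_0}$. The set $J_0$ indexes $i$ largest entries of $\nu$. The differences of the $\omega$'s are strictly increasing. So each $\nu+1_J$ in \eqref{straighten} has smaller shape than $\kappa$, unless $J$ also indexes $i$ largest entries of $\nu$. Only these $J$ contribute, and they have the same positive coefficient. Thus $\sum_J\Lambda(s^{\nu+1_J})=0$, summed over these $J$.

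These sets differ from $J_0$ only within $\{a:\kappa_a\in\{r-1,r\}\}$. Evaluate the sum at $(c_{\kappa_1},\ldots,c_{\kappa_d})$ and set $c_r=c_{r-1}$. All its terms become equal, so $\Phi$ vanishes when $c_r=c_{r-1}$. Being homogeneous in each of the two vectors, $\Phi$ vanishes whenever they are proportional. It is therefore divisible by $a_{r-1}b_r-a_rb_{r-1}$. Hence $\Phi\in\Delta_\ell\,\C[c_0,\ldots,c_\ell]$.

The degree $d$ part of $\bigoplus_\ell\Delta_\ell\,\C[c_0,\ldots,c_\ell]$ has dimension $\sum_\ell\binom{d+1}{2\ell+1}=2^d$. So the inclusion just proved is an equality in every shape.
\end{proof}

\subsection{Integrals with prescribed initial part}

For $\ell\geq1$ and $\mathbf m=(m_2,\ldots,m_\ell)$, let $E_{\ell,\mathbf m}$ be the space of products $\Delta_\ell\,q$, where $q\in\C[c_2,\ldots,c_\ell]$ is homogeneous of degree $m_i$ in $c_i$ for each $i$. As a representation of $\SL(V)$ it is $S^{m_2}V\otimes\cdots\otimes S^{m_\ell}V$. Its elements are killed by $\bar\partial$. Their degree, level and weight are
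\begin{equation}\label{dkw}
d=2\ell+\sum_{i\geq2}m_i,\qquad k=\ell^2+\sum_{i\geq2}im_i,\qquad w=d+k\geq3 .
\end{equation}

\begin{proposition}\label{lift}
There is a $\GL(V)$-equivariant linear map $\Phi\mapsto I^\Phi$ from $E_{\ell,\mathbf m}$ to the iterated integrals of length $d$, such that $\ini(I^\Phi)=\Phi\cdot(t_2-t_1)^w$ for all $\Phi\neq0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lowest} there is an iterated integral $I$ with lowest term $\Phi$. All terms of $\ini(I)$ have the same degrees in $c_2,c_3,\ldots$ as one another. We have $\bar\partial\ini(I)=(\partial_{t_1}+\partial_{t_2})\ini(I)$, and a solution of this equation is determined by its value at $t_1=0$. In particular that value is non-zero, so it is the initial part of $I(0,t_2)$. Since $\Phi$ is linear in $c_0$, it has the form $\Phi t_2^w+\Phi't_2^{w+1}$, where $\Phi'$ does not involve $c_0$. As $\bar\partial\Phi=\bar\partial\Phi'=0$, we get
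$$\ini(I)=\Phi\cdot(t_2-t_1)^w+\Phi'\cdot(t_2-t_1)^{w+1}.$$
Replacing $I$ by $\frac12\big(I(t_1,t_2)+(-1)^wI(t_2,t_1)\big)$ removes the second term. Thus every $\Phi$ has a lift, and complete reducibility provides an equivariant linear choice.
\end{proof}

\section{Residues}\label{residues}

\subsection{A construction of finite vectors}

For $n\geq1$, consider the Laurent monomials $x^{-\alpha-1}y^{-\beta-1}$ with $\alpha+\beta=n-1$. Let $L_n$ be their span, modulo those with $\alpha<0$ or $\beta<0$. This is an $n$-dimensional representation of $\gl(V)$. For two such monomials $\phi_1,\phi_2$ and a series $\psi\in\C[c_0,c_1,\ldots][[t_1,t_2]]$, put
$$\Theta_\psi(\phi_1\otimes\phi_2)=\Res_{t_1=0}\Res_{t_2=0}\;\phi_1(\gamma(t_1))\,\phi_2(\gamma(t_2))\,\psi\;dt_1\,dt_2\;\in\;\cB[g_0^{\pm1}].$$
Here $\phi_i(\gamma(t))$ is expanded as a Laurent series in $t$. We let $\gl(V)$ act on such $\psi$ through its linear action on the $c_i$.

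\begin{lemma}\label{theta}
(a) Modulo $g_0^{-n}\cB[g_0]$, the map $\Theta_\psi$ factors through $L_n\otimes L_n$.

(b) For covariant $\psi$, the expression $\Theta_\psi(\phi_1\otimes\phi_2)$ is $\gl(V)$-equivariant in $(\psi,\phi_1,\phi_2)$.

(c) If $\psi=\partial_{t_1}\partial_{t_2}I$, where $I$ is an iterated integral of length $d\leq n+1$, then $\Theta_\psi$ defines a map $L_n\otimes L_n\to H_{n,n+1-d}(\cG)$.

Parts (a) and (b) also hold for parabolas, with $\bar\partial$ in place of $\partial$.
\end{lemma}

\begin{proof}
For $r\geq0$, the residue of $t^rx(t)^{-\alpha-1}y(t)^{-\beta-1}dt$ has a pole of order at most $\alpha+\beta+1=n$ in $g_0$. It vanishes if $\alpha<0$, and has no pole if $\beta<0$. This proves (a). For (b), apply $\delta_v$ to the integrand. By \eqref{action2} and covariance, the terms involving $\epsilon_v$ add up to $-\epsilon_v(\partial_{t_1}+\partial_{t_2})$ applied to the integrand, and this has no residue. In (c), the form $\psi\,dt_1dt_2$ does not depend on the choice of parameter. Using $x$ as the parameter shows that the residue lies in $\cG[g_0^{\pm1}]$. Its degree is $d-2n-2$.
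\end{proof}

\subsection{Parabolas}

Let $w\geq2$, $N\geq0$ and $n=w+N-1$. On parabolas, the series $\psi=(t_2-t_1)^{w-2}$ is covariant and $\gl(V)$-invariant. Its residues have weight $-w$ and degree $-2n-2$. They therefore define an equivariant map
$$\bar\Theta:L_n\otimes L_n\to H_{n,N}(\bar\cB^{(-w)}).$$
Put $\bar a=a_1/a_0^2$ and $\bar b=b_1/a_0^2$, so that $\bar\cB^{(-w)}=a_0^{-w}\C[g_1,\bar a,\bar b]$. By Lemma \ref{level}, the fibre $K=K_N(\bar\cB^{(-w)})$ has the basis
\begin{equation}\label{basis}
a_0^{-w}\,\bar a^{\,i}\,\bar b^{\,l},\qquad i+l\leq N .
\end{equation}

\begin{proposition}\label{parabola}
The image of $\bar\Theta$ maps isomorphically onto $K$. As a representation of $\SL(V)$, this image is $S^N(S^2V)$.
\end{proposition}

\begin{proof}
The second statement follows from the first, since the eigenvalue of $x\partial_x$ on the element \eqref{basis} is $-w-i-2l$.

\smallskip\noindent
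{\it Step 1. The image has dimension at most $\dim K$.}
Let $\phi_z=\sum_{\alpha\geq0}z^\alpha x^{-\alpha-1}y^{\alpha-n}$, so that $(x-zy)\phi_z=y^{-n}$. Let $t(z)$ be the power series solution of $x(t)=zy(t)$ with $t(0)=0$. Then $(t-t(z))\,\phi_z(\gamma(t))$ is a power series in $t$ and $z$. Hence $\Res\,t^r\phi_z(\gamma(t))\,dt=t(z)^r\rho(z)$ for all $r\geq0$, with $\rho$ independent of $r$. It follows that
$$\bar\Theta(\phi_{z_1}\otimes\phi_{z_2})=\rho(z_1)\rho(z_2)\,(t(z_2)-t(z_1))^{w-2}=(z_2-z_1)^{w-2}\,G(z_1,z_2),$$
where $G$ is a symmetric power series. Modulo poles of order at most $n$, the left side is a polynomial of degree at most $n-1$ in each $z_i$, by Lemma \ref{theta}(a). So $G$ becomes a symmetric polynomial of degree at most $N$ in each variable. Its coefficients span a space which contains the image and has dimension at most $\binom{N+2}{2}=\dim K$.

\smallskip\noindent
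{\it Step 2. An integral formula.}
Fix $c$ with $0\leq c\leq2N$, and put
$$\alpha=c+w-2,\qquad\beta=2N-c+w-2,$$
so that $\alpha+\beta=2n-2$. Consider the pairs of basis elements $\phi_i=x^{-\alpha_i-1}y^{-\beta_i-1}$ of $L_n$ with $\alpha_1+\alpha_2=\alpha$, and hence $\beta_1+\beta_2=\beta$. Let $\tau(x)$ be the inverse series of $x(t)$, and put
$$B=\frac{(\tau(x_2)-\tau(x_1))^{w-2}\,\tau'(x_1)\,\tau'(x_2)}{\big((1-s)g(x_1)+sg(x_2)\big)^{\beta+2}}=\sum_{i_1,i_2\geq0}B_{i_1,i_2}(s)\,x_1^{i_1}x_2^{i_2}.$$
We use $x$ as the parameter, together with the identity
$$\frac1{y_1^{\beta_1+1}y_2^{\beta_2+1}}=\frac{(\beta+1)!}{\beta_1!\,\beta_2!}\int_0^1\frac{(1-s)^{\beta_1}s^{\beta_2}\,ds}{((1-s)y_1+sy_2)^{\beta+2}} .$$
This shows that $\bar\Theta(\phi_1\otimes\phi_2)$ is a non-zero multiple of $\int_0^1(1-s)^{\beta_1}s^{\beta_2}B_{\alpha_1,\alpha_2}(s)\,ds$.

We have $\xi g(x)=-g'(x)$ and $\xi\tau(x)=a_0^{-1}-\tau'(x)$. Therefore $\xi B=-(\partial_{x_1}+\partial_{x_2})B$. Let $\Pi(s)\in K[s]$ be the class of $B_{0,\alpha}(s)$. Since $K$ is the cokernel of $\xi$, the class of $B_{\alpha_1,\alpha_2}(s)$ is $(-1)^{\alpha_1}\binom{\alpha}{\alpha_1}\Pi(s)$. Thus the class of $\bar\Theta(\phi_1\otimes\phi_2)$ in $K$ is a non-zero multiple of
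\begin{equation}\label{moments}
\int_0^1(1-s)^{\beta_1}s^{\beta_2}\,\Pi(s)\,ds .
\end{equation}
Also $B_{\alpha,0}(1-s)=(-1)^wB_{0,\alpha}(s)$, which gives $\Pi(1-s)=\pm\Pi(s)$.

\smallskip\noindent
{\it Step 3. The coefficients of $\Pi$.}
Returning to the parameter $t$ and rescaling it by $a_0$, we find that $B_{0,\alpha}(s)$ is the coefficient of $t^c$ in
$$a_0^{-w}\,(1+\tfrac12\bar at)^{-\alpha-1}\,\big(g_0+s(g_1t+\tfrac12\bar bt^2)\big)^{-\beta-2}.$$
As an element of $\bar\cB^{(-w)}_{\leq N}[s]$, this is a linear combination, with non-zero coefficients, of the monomials
$$s^{r+l}\,a_0^{-w}\,g_1^r\,\bar a^{\,i}\,\bar b^{\,l},\qquad r+i+2l=c,\quad i+l\leq N .$$
We eliminate $g_1$ using the relation $g_1\varphi=-\bar D\varphi$ in $K$. Each use of it preserves $r+i+2l$. It lowers the total degree in $g_1$ and $\bar b$ by one, because $\bar D$ preserves that degree. Hence
$$\Pi(s)=\sum_{l_0\leq l\leq c/2}\pi_l(s)\;a_0^{-w}\,\bar a^{\,c-2l}\,\bar b^{\,l},\qquad l_0=\max(0,c-N),$$
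where $\pi_l$ has degree at most $c$ and vanishes to order exactly $l$ at $s=0$. In particular, the $\pi_l$ are linearly independent. By the symmetry of $\Pi$, each is $(s(1-s))^{l_0}$ times a polynomial of degree at most $c-2l_0=\min(c,2N-c)$.

\smallskip\noindent
{\it Step 4. Surjectivity.}
The functions $(1-s)^{\beta_1}s^{\beta_2}$ in \eqref{moments} are those with $\beta_1+\beta_2=\beta$ and $0\leq\beta_i\leq n-1$. Their span is $(s(1-s))^b$ times the polynomials of degree at most $\min(\alpha,\beta)$, where $b=\max(0,\beta-n+1)$. As $w\geq2$, we have $\min(\alpha,\beta)\geq\min(c,2N-c)$.

Let $(s(1-s))^{l_0}q(s)$ be a non-zero linear combination of the $\pi_l$, and let $\bar q$ be the complex conjugate of $q$. Then $(s(1-s))^b\,\bar q(s)$ lies in the above span, and the integral of the product of these two functions is positive. So no non-zero linear form on the span of the elements \eqref{basis} with $i+2l=c$ kills all the vectors \eqref{moments}. Letting $c$ vary, we see that the image of $\bar\Theta$ maps onto $K$. By Step 1 this map is bijective.
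\end{proof}

\section{The minimal relations}\label{final}

We can now construct the subspace required in Lemma \ref{criterion}.

\begin{proof}[Proof of the Main Theorem]
Fix $j\geq0$.

\smallskip\noindent
{\it Step 1. Construction of finite vectors.}
For $n\geq0$, send each form $q(\xi,\eta)$ of degree $n+1+j$ to $q(\xi,\eta)\log g_0\in H_{n,j}(\cG)$. These maps commute with $\xi$ and $\eta$. They are equivariant because $\delta_v\log g_0\in\cG$ for linear $v$. After inverting $\eta$, the image of $1$ is an invariant vector $z_0\in\HH_j$, lying in the component $n=-1-j$. It corresponds to $1\in\cG_{\leq j}$.

Next let $(\ell,\mathbf m)$ be such that $k\leq j$, in the notation \eqref{dkw}. Put $N=j-k$ and $n_0=w+N-1$, so that $n_0+1-d=j$. Choose a $\gl(V)$-stable complement $Y_{\ell,\mathbf m}\subset L_{n_0}\otimes L_{n_0}$ to the kernel of $\bar\Theta$. By Proposition \ref{parabola}, it is isomorphic to $S^N(S^2V)$ and maps isomorphically onto $K_N(\bar\cB^{(-w)})$. Proposition \ref{lift} and Lemma \ref{theta} give an equivariant map
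$$E_{\ell,\mathbf m}\otimes Y_{\ell,\mathbf m}\to H_{n_0,j}(\cG),\qquad\Phi\otimes\phi\mapsto\Theta_\psi(\phi),\quad\text{where }\psi=\frac{-\partial_{t_1}\partial_{t_2}I^\Phi}{w(w-1)}.$$
Here $\ini(\psi)=\Phi\cdot(t_2-t_1)^{w-2}$, and the part of $\gamma$ of height zero is the generic parabola. So in $\cB^{(0)}_{\leq j}\supset\cG_{\leq j}$ we have
\begin{equation}\label{initial}
\Theta_\psi(\phi)=\Phi\cdot\bar\Theta(\phi)+(\text{terms of greater height}).
\end{equation}
Altogether we obtain a graded equivariant map
$$Z:=\C z_0\oplus\bigoplus_{\ell,\mathbf m}E_{\ell,\mathbf m}\otimes Y_{\ell,\mathbf m}\longrightarrow\HH_j .$$

\smallskip\noindent
{\it Step 2. The induced map $Z\to K_j(\cG)$ is injective.}
Let $\bar K$ be the cokernel of $g_1+\bar D$ on $\cB^{(0)}_{\leq j}$. Multiplication by $\Phi\in E_{\ell,\mathbf m}$ commutes with $g_1+\bar D$. We therefore get a map
\begin{equation}\label{graded}
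Z\;\cong\;\C\oplus\bigoplus_{\ell,\mathbf m}E_{\ell,\mathbf m}\otimes K_N(\bar\cB^{(-w)})\longrightarrow\bar K,
\end{equation}
sending $z_0$ to $1$ and $\Phi\otimes\phi$ to $\Phi\cdot\bar\Theta(\phi)$. A basis of the source is sent to $1$ and the elements $\Delta_\ell\,q\,a_0^{-w}\bar a^{\,i}\bar b^{\,l}$, where $q$ runs over the relevant monomials in $c_2,\ldots,c_\ell$. These elements remain linearly independent on setting $b_0=0$. Indeed, for fixed $\ell$ they become the products of one non-zero polynomial with distinct monomials, and $\ell$ is the largest index occurring in each of their terms. They are homogeneous for the level, so \eqref{graded} is injective by Lemma \ref{level}.

Suppose that a non-zero $z\in Z$ has image $(g_1+D)h$ in $\cG_{\leq j}$. Keep only those non-zero components of $z$ for which $E_{\ell,\mathbf m}$ has least height, counting $z_0$ as having height zero. By \eqref{initial} and the injectivity of \eqref{graded}, the image of $z$ is non-zero, and its initial part has a non-zero class in $\bar K$. On the other hand, $g_1+\bar D$ is injective and preserves height, while $D-\bar D$ raises height. So this initial part is $(g_1+\bar D)\ini(h)$, whose class is zero. This is a contradiction.

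\smallskip\noindent
{\it Step 3. Counting.}
Recall the Durfee square identity \cite[Ch.~2]{Andrews}:
\begin{equation}\label{durfee}
\sum_{\ell\geq0}\frac{u^{\ell^2}}{\prod_{i=1}^\ell(1-u^i)^2}=\sum_{k\geq0}p(k)u^k .
\end{equation}
The dimension of $Z$ is the coefficient of $u^j$ in
$$\frac1{1-u}+\sum_{\ell\geq1}\frac{u^{\ell^2}}{(1-u)^3\prod_{i=2}^\ell(1-u^i)^2}=\frac1{1-u}\sum_{k\geq0}p(k)u^k .$$
This is $p(0)+\cdots+p(j)=\dim K_j(\cG)$. So $Z$ maps isomorphically onto $K_j(\cG)$. By Lemma \ref{criterion}, the space of finite vectors in $\HH_j$ is $\C[\xi,\eta]\otimes Z$.

\smallskip\noindent
{\it Step 4. Conclusion.}
By Proposition \ref{curves} and Lemma \ref{dual}(b), the $n$th component of $\C[\xi,\eta]\otimes Z$ is dual to the part of $\Rel_n\oplus\m^{n+1}$ of degree $n+1+j$. The vector $z_0$ contributes $S^{n+1+j}V^*$, which accounts for $\m^{n+1}$. The pair $(\ell,\mathbf m)$ contributes
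$$S^{m_0}V^*\otimes S^{m_1}(S^2V)\otimes E_{\ell,\mathbf m},\qquad m_1=N,\quad m_0=n-n_0,$$
provided that $m_0\geq0$. Thus $n+1=w+m_0+m_1$ and $j=k+m_1$. By \eqref{dkw}, these are the conditions in the statement. Since finite-dimensional representations of $\SL(V)$ are self-dual, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The degree of a summand is at least $n+2$. It also equals $2n+2-2\ell-m_0-\sum_{i\geq2}m_i$, so it is at most $2n$. By the Main Theorem and \eqref{durfee},
$$\sum_{n\geq1}\dim\Rel_n\,u^{n+2}=\sum_{\ell\geq1}\frac{u^{(\ell+1)^2}}{(1-u)^5\prod_{i=3}^{\ell+1}(1-u^i)^2}=\frac{(1+u)^2}{1-u}\sum_{k\geq1}(p(k)-k)\,u^k .$$
Since $(1+u)^2/(1-u)=1+3u+4u^2+4u^3+\cdots$, this gives the closed formula. The Hardy--Ramanujan estimate $p(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$ \cite[Ch.~5]{Andrews} implies $\sum_{k\leq n}p(k)\sim\frac{\sqrt{6n}}{\pi}\,p(n)$, and the asymptotic formula follows.
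\end{proof}

\end{document}
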